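\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Xb}{\overline{X}}

\title[Adjoint linear systems and $\gPGL_6$]
{Adjoint linear systems and canonical dimension of $\gPGL_6$}
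\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Summary: Colliot-Th\'el\`ene, Karpenko and Merkurjev showed that, in
characteristic zero, the Severi-Brauer variety of a division algebra
of degree $6$ has canonical dimension $3$. They deduced this from the
classification of geometrically rational surfaces. We give a short
proof which needs no classification, no minimal model and no
rationality criterion for surfaces. It consists in choosing a suitable
Galois-invariant linear system $|L|$ of least dimension and comparing
it with $|K+2L|$.

\section{Introduction}

Let $A$ be a central simple algebra over a field $F$, with
Severi-Brauer variety $\SB(A)$. The fields over which $\SB(A)$ has a
point are the splitting fields of $A$. One of them is \emph{generic}
if it admits an $F$-place to each of the others. The \emph{canonical
dimension} $\cdim\SB(A)$ is the least transcendence degree over $F$ of
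a generic splitting field.

Suppose that $\deg A=6$. Then $A=A_2\otimes A_3$ with $\deg A_i=i$,
and the smooth threefold $V=\SB(A_2)\times\SB(A_3)$ has a point over
an extension $E/F$ exactly when $E$ splits $A$. An $E$-point of a
smooth integral variety yields an $F$-place from its function field to
$E$ \cite[Lemma 4.1]{KM}. Thus $F(V)$ is generic, and
\begin{equation}\label{upper}
\cdim\SB(A)\leq 3.
\end{equation}
Our purpose is to give a simpler proof of the main result of
\cite{CKM}.

\begin{theorem}[Colliot-Th\'el\`ene, Karpenko, Merkurjev]\label{main}
If $F$ has characteristic zero and $A$ is a central division
$F$-algebra of degree $6$, then $\cdim\SB(A)=3$.
\end{theorem}

One has to exclude a geometrically unirational surface whose function
field splits $A$. Both proofs in \cite{CKM} apply Castelnuovo's
rationality theorem, pass to a minimal model, and invoke the theorem
of Enriques, Manin, Iskovskikh and Mori, according to which this model
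is a conic bundle or a del Pezzo surface (see \cite{I}). They then go
through the cases. The same classification had been applied to
canonical dimension by Berhuy and Reichstein \cite{BR}.

We keep the reduction to surfaces from \cite{CKM} (Section 3) and
replace all the rest by one minimality argument (Section 4). Each
Galois-invariant divisor class $L$ has an obstruction $\delta(L)$ in
$\Br F$. Consider the effective $L$ such that $K+L$ is not effective
and $\delta(L)$ is nonzero of odd order, and take one with $h^0(L)$
least. Replacing $L$ by $K+2L$ doubles $\delta(L)$ and lowers $h^0(L)$
by $3$. This forces $h^0(L)=3$, and $|L|$ then maps the surface
birationally onto a Severi-Brauer surface. The geometric tools are
resolution for surfaces, the theorems of L\"uroth and Bertini, Serre
duality, Hodge symmetry and the adjunction formula.

The ingredients are classical. Adding $K$ to a linear system until it
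becomes empty is the ``termination of adjunction'' of Castelnuovo and
Enriques. It underlies the proof of the rationality criterion
\cite[Chap.~V]{B} and Enriques' work over nonclosed fields \cite{E}.
The class $K+2L$ is also familiar from adjunction theory. The link
between invariant linear systems and Severi-Brauer varieties goes back
to Ch\^atelet and Grothendieck, and is developed by Liedtke \cite{Li}
and Koll\'ar \cite{Ko}. What we contribute is the way these are
combined in the proof of Theorem \ref{odd}. The statement of that
theorem can also be extracted from \cite[\S 5]{CKM}, by way of the
classification.

\begin{corollary}[\cite{CKM}]
In characteristic zero, $\cdim\gPGL_6=3$.
\end{corollary}

\begin{proof}
A $\gPGL_6$-torsor has the same splitting fields as the associated
algebra of degree $6$. So $\cdim\gPGL_6$ is the maximum of
$\cdim\SB(A)$ for $A$ of degree $6$ over an extension of the ground
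field. It is at most $3$ by \eqref{upper}. By Theorem \ref{main}, the
generic division algebra of degree $6$ attains this bound.
\end{proof}

From now on $F$ has characteristic zero. We fix an algebraic closure
$\Fb$ and put $\Gamma=\Gal(\Fb/F)$ and $\Xb=X\times_F\Fb$. A
geometrically integral $F$-variety $X$ is \emph{geometrically
unirational} if $\Xb$ is dominated by a projective space. For $X$
smooth and projective, $K$ is the canonical class, and
$h^i(L)=\dim H^i(\Xb,\cO(L))$ for $L\in\Pic\Xb$. We write $[P]\in\Br F$
for the class of a Severi-Brauer variety $P$. Basic facts on Brauer
groups may be found in \cite{GS}.

\section{Unirational curves and surfaces}

\begin{lemma}\label{curve}
Let $\varphi\colon X\dashrightarrow P$ be an $F$-rational map from a
geometrically unirational variety to a Severi-Brauer variety. If
$2[P]\neq0$, the image of $\varphi$ has dimension at least $2$.
\end{lemma}

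\begin{proof}
The closure of the image is geometrically integral and geometrically
unirational. If its dimension is less than $2$, it is either a
rational point or, by L\"uroth's theorem, a curve whose normalization
is a conic. In both cases $P$ has a point over an extension of degree
at most $2$. This extension splits $[P]$, and corestriction gives
$2[P]=0$.
\end{proof}

\begin{lemma}\label{termination}
Let $X$ be a smooth, projective, geometrically unirational surface.
Then $H^1(\Xb,\cO)=0$, and for each $L\in\Pic\Xb$ we have
$h^0(L+mK)=0$ for all large $m$.
\end{lemma}

\begin{proof}
We work over $\Fb$. Restricting a dominant map
$\PP^n\dashrightarrow\Xb$ to a general plane, we get a dominant
morphism $f\colon U\to\Xb$, where $U\subset\PP^2$ is the complement of
a finite set. Sections over $U$ of a vector bundle on $\PP^2$ extend
to $\PP^2$. As the characteristic is zero, $f$ is generically \'etale,
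so pulling back differential forms is injective. Hence
$H^0(\Xb,\Omega^1)$ embeds in $H^0(\PP^2,\Omega^1)=0$, and
$H^1(\Xb,\cO)=0$ by Hodge symmetry. Likewise, if
$f^*\cO(L)\simeq\cO_U(a)$ and $m\geq0$, then $H^0(\Xb,\cO(L+mK))$
embeds in $H^0(\PP^2,\cO(a-3m))$, which vanishes for $3m>a$.
\end{proof}

We shall use Bertini's theorem in the following form
\cite[Chap.~I, \S 6]{J}. \emph{On a smooth projective integral surface
over $\Fb$, if a linear system has no fixed component and defines a
rational map with two-dimensional image, then its general member is an
integral curve.}

\section{Reduction to a problem on unirational surfaces}

\begin{proposition}\label{reduction}
Let $A$ be a central simple $F$-algebra with $2[A]\neq0$ and
$\cdim\SB(A)\leq2$. Then $A$ is split by the function field of a
smooth, projective, geometrically unirational $F$-surface.
\end{proposition}

\begin{proof}
Put $W=\SB(A)$ and let $E$ be a generic splitting field with
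$\trdeg_FE\leq2$. The closure $Y\subset W$ of the image of an
$E$-point of $W$ has dimension at most $2$. Since $F(W)$ splits $A$,
there is an $F$-place from $E$ to $F(W)$. As $Y$ is proper, this place
specializes the $E$-point of $Y$ to an $F(W)$-point, that is, to a
rational map $W\dashrightarrow Y$.

Let $X_0\subset Y$ be the closure of its image. Being dominated by
$W$, it is geometrically integral and geometrically unirational. Lemma
\ref{curve}, applied to $X_0\subset W$, shows that $\dim X_0=2$. The
generic point of $X_0$ is an $F(X_0)$-point of $W$, so $F(X_0)$ splits
$A$. A projective resolution of singularities of $X_0$ is the required
surface.
\end{proof}

\section{Surfaces which split a Brauer class of odd order}

The following facts are standard (compare \cite[Theorem 1.1]{Li}). We
include the short verification.

\begin{proposition}\label{delta}
For a smooth, projective, geometrically integral $F$-variety $X$,
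there is a homomorphism $\delta\colon(\Pic\Xb)^\Gamma\to\Br F$ with
these properties.

(i) It vanishes on the class of any $\Gamma$-stable divisor, in
particular on $K$.

(ii) Its image contains every element of $\Br F$ split by $F(X)$.

(iii) If $L\in(\Pic\Xb)^\Gamma$ and $h^0(L)>0$, the rational map given
by $|L|$ descends to an $F$-rational map
$\varphi_L\colon X\dashrightarrow P$, where $P$ is a Severi-Brauer
variety of dimension $h^0(L)-1$ with $[P]=\pm\delta(L)$.
\end{proposition}

\begin{proof}
Define $\delta$ as the composite of the connecting maps
\[
(\Pic\Xb)^\Gamma\to H^1(\Gamma,\Fb(X)^\times/\Fb^\times)
\to H^2(\Gamma,\Fb^\times)=\Br F.
\]
Explicitly, if $D$ is a divisor in the class $L$ and
$\sigma D-D=\dv f_\sigma$ for a continuous cochain $(f_\sigma)$, then
$\delta(L)$ is the class of
$c_{\sigma,\tau}=f_\sigma\,\sigma(f_\tau)\,f_{\sigma\tau}^{-1}$. This
makes (i) clear.

(ii) A cocycle $c$ split by $F(X)$ becomes a coboundary in
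$\Fb(X)^\times$, so it has the above form for some $(f_\sigma)$. Then
$(\dv f_\sigma)$ is a $1$-cocycle in the permutation module $\Div\Xb$,
whose $H^1$ is zero. Thus $\dv f_\sigma=\sigma D-D$ for some $D$.

(iii) The semilinear automorphisms $u_\sigma(s)=f_\sigma\,\sigma(s)$
of the space $H^0(\Xb,\cO(D))\subset\Fb(X)$ satisfy
$u_\sigma u_\tau=c_{\sigma,\tau}u_{\sigma\tau}$. They therefore define
an $F$-form $P$ of the target of the map given by $|L|$, and $[P]$ is
the class of $c$, up to a sign which depends on conventions. The map
descends because $u_\sigma(s)/u_\sigma(s')=\sigma(s/s')$.
\end{proof}

\begin{theorem}\label{odd}
Let $X$ be a smooth, projective, geometrically unirational surface
over $F$. If $F(X)$ splits a nonzero element of odd order of $\Br F$,
then $X$ is $F$-birational to a Severi-Brauer surface.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of classes $L\in(\Pic\Xb)^\Gamma$ such that
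\[
\delta(L)\text{ is nonzero of odd order},\qquad h^0(L)>0,\qquad
h^0(K+L)=0.
\]
This set is not empty. Indeed, Proposition \ref{delta} (ii) provides
$L_0$ satisfying the first condition. Adding a large multiple of a
hyperplane section of $X$ does not change $\delta(L_0)$, so we may
assume $h^0(L_0)>0$. By Lemma \ref{termination} there is a largest
$m\geq0$ with $h^0(L_0+mK)>0$, and then $L_0+mK\in\Sigma$.

Choose $L\in\Sigma$ with $h^0(L)$ as small as possible. The fixed part
of $|L|$ is a $\Gamma$-stable effective divisor. Subtracting it
changes neither $\delta(L)$ nor $h^0(L)$, and keeps $h^0(K+L)=0$. So
we may assume that $|L|$ has no fixed component. Since
$2\delta(L)\neq0$, Lemma \ref{curve} shows that the image of
$\varphi_L\colon X\dashrightarrow P$ is a surface. Hence
$h^0(L)\geq3$, and by Bertini's theorem $|L|$ contains an integral
curve $C\subset\Xb$. Consider the exact sequence
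\begin{equation}\label{seq}
0\to\cO(-L)\to\cO\to\cO_C\to0.
\end{equation}
We have $H^0(\cO)=H^0(\cO_C)=\Fb$ and, by Lemma \ref{termination},
$H^1(\cO)=0$. The cohomology sequence and Serre duality give
\[
h^1(K+L)=h^1(-L)=0,\qquad h^1(\cO_C)\leq h^2(-L)=h^0(K+L)=0.
\]
Thus $C\simeq\PP^1$, and $(K+L)\cdot C=-2$ by the adjunction formula.
Put $d=L^2=C^2$. Twisting \eqref{seq} by $L$ and by $K+2L$, we obtain
\begin{gather*}
0\to\cO\to\cO(L)\to\cO_{\PP^1}(d)\to0,\\
0\to\cO(K+L)\to\cO(K+2L)\to\cO_{\PP^1}(d-2)\to0.
\end{gather*}
Both sequences remain exact on global sections, as their first terms
have no $H^1$. Since $h^0(L)\geq3$, we find $d\geq1$ and
\[
h^0(L)=d+2,\qquad h^0(K+2L)=d-1.
\]

Suppose that $d\geq2$, and let $L'=K+2L$. Then $h^0(L')>0$, and
$\delta(L')=2\delta(L)$ is nonzero of odd order. The curve $C$ is
integral with $C^2>0$, so it meets every effective divisor
nonnegatively. But $(K+L')\cdot C=2(K+L)\cdot C=-4$, whence
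$h^0(K+L')=0$. Thus $L'\in\Sigma$ and $h^0(L')<h^0(L)$, contrary to
the choice of $L$.

Therefore $d=1$ and $h^0(L)=3$, so that $P$ is a Severi-Brauer
surface. A base point of $|L|$ would lie on $C$, where $|L|$ cuts out
the complete system $|\cO_{\PP^1}(1)|$. So there is none, and
$\varphi_L\colon X\to P$ is a surjective morphism of degree $L^2=1$.
\end{proof}

\begin{remark}
The class $K+2L$ is suggested by the case where $\Xb=\PP^2$ and $|L|$
is the system of conics. There $|K+2L|$ is the system of lines.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The order of $[A]$ in $\Br F$ divides the index of $A$ and has the
same prime factors, so it is $6$. In view of \eqref{upper}, it is
enough to rule out $\cdim\SB(A)\leq2$. In that case Proposition
\ref{reduction} gives a smooth, projective, geometrically unirational
surface $X$ such that $F(X)$ splits $A$. This field also splits
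$2[A]$, which has order $3$. By Theorem \ref{odd}, $F(X)\simeq F(P)$
for a Severi-Brauer surface $P$. Now $\Pic\overline P$ is generated by
the class $h$ of a line, and $3h=-K_P$. Proposition \ref{delta} (i)
and (ii), applied to $P$, yield $3[A]=0$. This is a contradiction.
\end{proof}

\end{document}
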